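\documentclass[12pt]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of upper bounds for Steklov eigenvalues]{A short proof of the upper bounds for the Steklov eigenvalues of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Provenzano's upper bounds for the variational Steklov eigenvalues of the $p$-Laplacian on bounded Lipschitz domains of $\mathbb R^n$, for all $p>1$ and with explicit constants. The original proof rests on the Grigor'yan--Netrusov--Yau decomposition of a metric measure space by annuli. We use no decomposition theorem. The test functions come from a greedy choice of balls, which are allowed to overlap, and only the sum of their energies is estimated.
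\end{abstract}

\maketitle

\section{Introduction and statement of the main result}\label{intro}

Let $n\geq 2$ and $p>1$, and let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain with outer unit normal $\nu$. The Steklov problem for the $p$-Laplacian reads
\begin{equation}\label{problem}
\begin{cases}
{\rm div}(|\nabla u|^{p-2}\nabla u)=0 & \text{in }\Omega,\\
|\nabla u|^{p-2}\partial_\nu u=\sigma|u|^{p-2}u & \text{on }\partial\Omega.
\end{cases}
\end{equation}
This note concerns its variational eigenvalues $0=\sigma_{p,1}<\sigma_{p,2}\leq\cdots$, whose definition is recalled in \eqref{minmax}.

For $p=2$, Colbois, El Soufi and Girouard \cite{ceg} bounded all the eigenvalues in terms of $|\Omega|$ and $|\partial\Omega|$. Provenzano \cite{prov} extended their estimate to $1<p\leq n$. For $p>n$ he showed that no such estimate holds, and proved one which takes into account how much boundary a ball can contain. His bounds involve the isoperimetric ratio and the $(n-1)$-distortion,
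\[
I(\Omega):=\frac{|\partial\Omega|}{|\Omega|^{\frac{n-1}{n}}},\qquad
D(\Omega):=\sup_{x\in\mathbb R^n,\ r>0}\frac{|\partial\Omega\cap B(x,r)|}{\omega_{n-1}r^{n-1}},
\]
where $\omega_d$ is the volume of the unit ball of $\mathbb R^d$. More precise information has since been obtained on the lowest eigenvalues: see \cite{vinokurov} for $p=2$, and \cite{wang} for convex domains and $p\leq n$.

The proof in \cite{prov} depends on a theorem of Grigor'yan, Netrusov and Yau \cite[Theorem 1.1]{gny}, which goes back to the work of Korevaar \cite{korevaar} (see also \cite{gy}). Applied to the boundary measure, it provides $k$ annuli, each containing a portion at least $c/k$ of $\partial\Omega$, whose doubles are pairwise disjoint. That theorem carries the difficulty, and its proof takes up Section 3 of \cite{gny}. For $p>n$ one also needs a lower bound on the radii of the annuli, extracted from that proof \cite[Remark 3.13]{gny}. The same decomposition is a standard tool for related estimates, see e.g.\ \cite{ceg,cp,hassannezhad,yuan}.

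Our purpose is to prove the main result of \cite{prov} without it.

\begin{thm}[{\cite[Theorem 1.1]{prov}}]\label{main}
For every bounded Lipschitz domain $\Omega\subset\mathbb R^n$ and every integer $k\geq 1$,
\begin{align}
|\partial\Omega|^{\frac{p-1}{n-1}}\sigma_{p,k}&\leq C_{p,n}\,I(\Omega)^{-\frac{n-p}{n-1}}\,k^{\frac pn} &&\text{if }1<p\leq n,\label{small_p}\\
|\partial\Omega|^{\frac{p-1}{n-1}}\sigma_{p,k}&\leq C'_{p,n}\,D(\Omega)^{\frac{p-n}{n-1}}\,k^{\frac{p-1}{n-1}} &&\text{if }p>n,\label{large_p}
\end{align}
with constants depending only on $p$ and $n$.
\end{thm}

Our proof gives the values
\[
C_{p,n}=2\cdot 13^n\,(2\cdot3^n\omega_n)^{\frac pn},\qquad
C'_{p,n}=4\cdot 39^n\,\omega_n\,(2\cdot 13^n\omega_{n-1})^{\frac{p-n}{n-1}},
\]
which we have not tried to optimize.

The idea is as follows. We choose a smallest ball containing a prescribed amount of boundary, discard the boundary lying in the tripled ball, and repeat. To each ball we attach a cut-off function, with holes at the earlier balls. One such function may have many holes, and hence a large energy. However, each point contributes to the energy of at most one function, so each ball is paid for only once in the \emph{total} energy. An average then concludes the proof. Thus nothing has to be known about the relative position of the balls.

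\begin{rem}[On the origin of the ingredients]
The closest elementary construction that we know is that of Colbois and Maerten \cite{cm}. They too remove enlarged sets one after another, control the lost measure by a covering number, and keep $k$ out of $2k$ test functions. They work at a single radius, so small that every ball has small measure. For the boundary measure such a radius cannot be bounded below in terms of $k$, $|\Omega|$ and $|\partial\Omega|$, which is why we let the radii vary. Selecting balls of controlled measure at varying scales is also at the basis of \cite{korevaar,gy,gny}, and the rule of repeatedly taking a smallest ball with a given remaining mass is known in computational geometry as quorum clustering \cite{carmi}, \cite[Section 2.2.1]{hk}. Lemma \ref{test} is standard (compare \cite[Lemma 2.1]{prov}), and the passage from the exponent $n$ to the exponent $p$ at the end of the proof follows \cite{ceg,prov}. What we add is the use of the functions \eqref{uj} together with the estimate \eqref{total}, which makes disjoint annuli unnecessary. We have not found this argument in the literature.
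\end{rem}

Section \ref{pre} fixes the notation and collects the elementary facts that we need. Section \ref{proof} contains the proof of Theorem \ref{main}.

\section{Preliminaries and notation}\label{pre}

We write $|E|$ for the $(n-1)$-dimensional Hausdorff measure of $E$ when $E\subset\partial\Omega$, and for its Lebesgue measure otherwise. Balls are open, and $3B$ is the ball with the same center as $B$ and three times its radius. For $u\in W^{1,p}(\Omega)$ with non-zero trace we set
\[
\mathcal R_p(u):=\frac{\int_\Omega|\nabla u|^p\,dx}{\int_{\partial\Omega}|u|^p\,d\mathcal H^{n-1}}.
\]
As in \cite{prov}, the variational eigenvalues are
\begin{equation}\label{minmax}
\sigma_{p,k}:=\inf_{F\in\Gamma_k}\sup_{u\in F}\mathcal R_p(u).
\end{equation}
Here $\Gamma_k$ consists of the symmetric sets $F\subset W^{1,p}(\Omega)\setminus\{0\}$ which meet $\{\|u\|_{L^p(\partial\Omega)}=1\}$ in a compact set and have genus at least $k$. The last condition means that there is no continuous odd map $F\to\mathbb R^\ell\setminus\{0\}$ with $\ell<k$.

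We shall use three simple facts.

\begin{enumerate}
\item[(a)] \emph{If $v,w$ are Lipschitz functions on $\mathbb R^n$, then $\nabla v=\nabla w$ almost everywhere on $\{v=w\}$.} See \cite[Lemma 7.7]{gt}.

\item[(b)] \emph{A ball $B(x,3r)$ can be covered by at most $N:=13^n$ balls of radius $r/2$.} Take as centers a maximal set of points of $B(x,3r)$ at mutual distances at least $r/2$. The balls of radius $r/4$ about these points are disjoint and lie in $B(x,13r/4)$, so there are at most $13^n$ of them.

\item[(c)] \emph{We have $0<D(\Omega)<\infty$.} Indeed, $\partial\Omega$ has positive measure and is covered by finitely many Lipschitz graphs, and the part of an $L$-Lipschitz graph inside a ball of radius $r$ has measure at most $\sqrt{1+L^2}\,\omega_{n-1}r^{n-1}$.
\end{enumerate}

\begin{lem}\label{test}
Let $u_1,\dots,u_k$ be Lipschitz functions on $\mathbb R^n$, non-zero in $L^p(\partial\Omega)$, such that the sets $\{u_j\neq0\}$ are pairwise disjoint. Then $\sigma_{p,k}\leq\max_j\mathcal R_p(u_j)$.
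\end{lem}

\begin{proof}
We may assume that $\|u_j\|_{L^p(\partial\Omega)}=1$. The set
\[
F:=\Big\{\sum_{j=1}^k\alpha_ju_j:\ \sum_{j=1}^k|\alpha_j|^p=1\Big\}
\]
is the image of the sphere $\mathbb S^{k-1}$ under an odd homeomorphism. It is therefore compact, and has genus at least $k$ by the Borsuk--Ulam theorem. By disjointness and (a), each $u=\sum_j\alpha_ju_j\in F$ satisfies $\|u\|_{L^p(\partial\Omega)}=1$ and $\mathcal R_p(u)=\sum_j|\alpha_j|^p\mathcal R_p(u_j)$. Hence $F\in\Gamma_k$, and the claim follows from \eqref{minmax}.
\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
m:=\frac{|\partial\Omega|}{2kN},\qquad \rho:=\left(\frac{m}{\omega_{n-1}D(\Omega)}\right)^{\frac1{n-1}}>0.
\]
By the definition of $D(\Omega)$, a ball $B$ with $|\partial\Omega\cap B|\geq m$ has radius at least $\rho$.

\smallskip
{\bf The balls.} Start with $S_1:=\partial\Omega$. Given a Borel set $S_j\subset\partial\Omega$ with $|S_j|\geq m$, consider the balls $B$ with radius in $\{2^\ell:\ell\in\mathbb Z\}$ such that $|S_j\cap B|\geq m$. They exist because $S_j$ is bounded, and their radii are at least $\rho$. So we can choose one of smallest radius, say $B_j=B(x_j,r_j)$, and we set
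\[
S_{j+1}:=S_j\setminus 3B_j.
\]
By minimality, every ball of radius $r_j/2$ meets $S_j$ in a set of measure less than $m$. Hence $|S_{j+1}|\geq|S_j|-Nm$ by (b). Since $|S_1|=2kNm$, the condition $|S_j|\geq m$ holds for all $j\leq 2k$, and we obtain balls $B_1,\dots,B_{2k}$.

\smallskip
{\bf The test functions.} For $j=1,\dots,2k$ let $d_j(x):=|x-x_j|/r_j$, and define the Lipschitz function
\begin{equation}\label{uj}
u_j:=\max\big\{0,\ \min\{1,\ 2-d_j,\ d_1-2,\ \dots,\ d_{j-1}-2\}\big\}.
\end{equation}
If $i<j$, then $u_i\neq0$ forces $d_i<2$, whereas $u_j\neq0$ forces $d_i>2$. So the sets $\{u_j\neq0\}$ are pairwise disjoint. On $S_j\cap B_j$ we have $d_j<1$, and $d_i\geq3$ for all $i<j$. Thus $u_j=1$ there, and
\begin{equation}\label{mass}
\int_{\partial\Omega}|u_j|^p\,d\mathcal H^{n-1}\geq|S_j\cap B_j|\geq m.
\end{equation}

\smallskip
{\bf The total energy.} Let $G:=\max_{1\leq i\leq 2k}r_i^{-1}\chi_{3B_i}$, where $\chi_E$ is the characteristic function of $E$. Then
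\begin{equation}\label{G}
G\leq\rho^{-1},\qquad \int_{\mathbb R^n}G^n\,dx\leq\sum_{i=1}^{2k}\frac{|3B_i|}{r_i^n}=2\cdot 3^n\omega_n k.
\end{equation}
At a point where $0<u_j<1$, formula \eqref{uj} shows that $u_j=\pm(2-d_i)$ for some $i\leq j$; in particular $d_i<3$, that is, the point lies in $3B_i$. Since $|\nabla d_i|=r_i^{-1}$ almost everywhere, (a) gives $|\nabla u_j|\leq G$ almost everywhere on $\{0<u_j<1\}$. It also gives $\nabla u_j=0$ almost everywhere on $\{u_j=0\}$ and on $\{u_j=1\}$. As the sets $\{u_j\neq0\}$ are disjoint, we conclude that
\begin{equation}\label{total}
\sum_{j=1}^{2k}|\nabla u_j|^p\leq G^p\qquad\text{almost everywhere.}
\end{equation}

By \eqref{mass} and \eqref{total}, the $2k$ quotients $\mathcal R_p(u_j)$ add up to at most $m^{-1}\int_\Omega G^p\,dx$. Each of the $k$ smallest is therefore at most $(km)^{-1}\int_\Omega G^p\,dx$, and Lemma \ref{test} yields
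\begin{equation}\label{key}
\sigma_{p,k}\leq\frac{2N}{|\partial\Omega|}\int_\Omega G^p\,dx.
\end{equation}

\smallskip
{\bf Case $p\leq n$.} By \eqref{key}, H\"older's inequality and \eqref{G},
\[
\sigma_{p,k}\leq 2N\,(2\cdot3^n\omega_nk)^{\frac pn}\,\frac{|\Omega|^{1-\frac pn}}{|\partial\Omega|}.
\]
This is \eqref{small_p}, because $|\partial\Omega|^{\frac{p-1}{n-1}-1}|\Omega|^{1-\frac pn}=I(\Omega)^{-\frac{n-p}{n-1}}$.

\smallskip
{\bf Case $p>n$.} Now $G^p\leq\rho^{n-p}G^n$, so \eqref{key} and \eqref{G} give
\[
\sigma_{p,k}\leq 4N\,3^n\omega_n\,\frac{k}{|\partial\Omega|}\left(\frac{2N\omega_{n-1}D(\Omega)\,k}{|\partial\Omega|}\right)^{\frac{p-n}{n-1}}.
\]
This is \eqref{large_p}, because $1+\frac{p-n}{n-1}=\frac{p-1}{n-1}$.
\end{proof}

\begin{rem}
It is observed in \cite{prov} that \eqref{small_p} remains true in complete Riemannian manifolds with non-negative Ricci curvature. The proof above covers this case too, with geodesic balls and $|\nabla d_i|\leq r_i^{-1}$. Indeed, the Bishop--Gromov theorem gives (b) with $N=25^n$, and the bound $|3B_i|\leq\omega_n(3r_i)^n$ needed in \eqref{G}. On the other hand, our argument does not reprove the theorem of \cite{gny}: the sets $\{u_j\neq0\}$ are balls with holes, and need not be annuli.
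\end{rem}

\end{document}
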